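# On the Thermal Instability of Noncommutative Quantum Electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resummed free energy of noncommutative QED becomes complex above a critical temperature, so far known only to lowest order in the coupling $e$. We derive an all-order identity which expresses the magnetic stiffness of the plasma through the free energy itself. It gives the corrections of relative order $e^2$ and $e^3\log e$ to the critical temperature. We then analyze strongly inhomogeneous fields and show that this temperature ends a metastable branch, instead of marking an equilibrium transition. Below it, the uniform plasma decays by nucleation, and we bound the barrier from both sides with the same dependence on coupling and temperature. Stripes and lattices in the noncommutative plane are unstable at every temperature. The results hold for the thermal part of the pure gauge theory and for its complete $\mathcal N=4$ extension.

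## I. INTRODUCTION

Photons on a noncommutative plane interact with each other, and at high temperature this interaction destabilizes the photon gas. Brandt, Frenkel and Muramoto [1] summed the ring diagrams of noncommutative QED (NCQED). They found that the free energy has an imaginary part above the temperature $T_0$ given by

$$
e\,\theta\,T_0^2=\frac{3\sqrt{10}}{2\pi},\tag{1.1}
$$

where $\theta$ is the noncommutative parameter. The same threshold had appeared in the static self-energy [2]. Its analogue in the $\mathcal N=4$ theory was found earlier by Landsteiner, Lopez and Tytgat [3], and adjoint fermions were added to NCQED in Ref. [4]. All these values follow from the one-loop self-energy. At strong coupling and large $N$, a related clumping instability is known from supergravity [5].

To our knowledge, neither the corrections to these values nor the nature of the transition have been determined. Reference [1] suggests a phase transition, and Ref. [3] mentions a striped phase and the nucleation of D-strings as possible outcomes. We address both questions at weak coupling.

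For the first we use the fact, due to Seiberg and Witten [6], that a constant magnetic field can be absorbed in the parameters of a noncommutative gauge theory. At finite temperature this determines the long wavelength self-energy from the vacuum graphs. We obtain the critical temperature through relative order $e^3\log e$, and find that the threshold is smeared at order $e^3$.

For the second we write the one-loop free energy as an attraction between the eigenvalues of the covariant coordinates. This picture was introduced at zero temperature by Van Raamsdonk [7], who also raised the question of its thermal version. A closed form of the static thermal action, related to open Wilson lines, was given in Ref. [2]. Our contribution is the nonlinear stability analysis. We show that the uniform plasma is only metastable at any fixed $T/T_0<1$, and that the exponent of its lifetime lies between two constant multiples of $e^{-3}(T_0^4/T^4-1)$. We also exclude the striped phase.

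Section II fixes the models and the notation. The identity is derived in Sec. III and applied in Sec. IV. Section V gives the free energy of inhomogeneous fields, Sec. VI describes the decay, and Sec. VII discusses the results. The estimates of the barrier are proved in the appendices.

## II. NONCOMMUTATIVE QED IN OPERATOR FORM

We take $[x^1,x^2]=i\theta$, while $z=x^3$ and the imaginary time $x_4$ commute. Fields are operators, with $\int d^2x=2\pi\theta\,{\rm Tr}$. The covariant coordinates $X^i=x^i+e\theta\epsilon^{il}A_l$, with $i,l=1,2$, satisfy

$$
[X^i,\,\cdot\,]=i\theta\epsilon^{il}D_l,\qquad [X^1,X^2]=i\theta J,\qquad J\equiv1+e\theta F_{12}.\tag{2.1}
$$

In terms of $Y^i=X^i/\theta$ and $\mathcal A_\alpha=eA_\alpha$, with $\alpha=3,4$, the Euclidean action is

$$
S=\frac{\pi\theta}{e^2}\int dx_4\,dz\;{\rm Tr}\Big(\mathcal F_{34}^2+(D_\alpha Y^i)^2-[Y^1,Y^2]^2\Big)+\int d^4x\,\frac{1-2J}{2e^2\theta^2}.\tag{2.2}
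$$

The last term is fixed by the total magnetic flux. The first depends on the parameters only through $\theta/e^2$. This remains true when the adjoint scalars and fermions of the $\mathcal N=4$ theory are included.

We treat two models in parallel. The first is pure NCQED with the prescription of Ref. [1], in which the temperature independent part of each loop is discarded and $e$ does not run. The non-planar vacuum part is not actually zero, and it makes the pure theory unstable already at $T=0$ [7, 8]. Our statements about this model, like those of Refs. [1, 2, 4], therefore concern its thermal part. The second model is the $\mathcal N=4$ U(1) theory. There these vacuum terms cancel and nothing has to be discarded.

Let $\nu$ and $\nu_F$ count the bosonic and fermionic polarizations, and define

$$
\nu_n=\nu-(-1)^n\nu_F,\qquad a=\frac1{\pi^2}\sum_{n\ge1}\frac{\nu_n}{n^4},\qquad c=\frac2{\pi^2a}\sum_{n\ge1}\frac{\nu_n}{n^6}.\tag{2.3}
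$$

These constants, and the two-loop coefficient $b$ of Sec. IV, take the following values.

| Model | $\nu$ | $\nu_F$ | $a$ | $b$ | $c$ |
|---|---|---|---|---|---|
| NCQED | 2 | 0 | $\pi^2/45$ | $1/72$ | $4\pi^2/21$ |
| $\mathcal N=4$ | 8 | 8 | $\pi^2/6$ | $1/2$ | $\pi^2/5$ |

We denote by $\tilde\Omega(T,e^2,\theta)$ the free energy density of the uniform state, whose free value is $-aT^4$. We also set

$$
\tau=\theta T^2,\qquad \gamma=2ae^2\tau^2\equiv(T/T_0)^4,\qquad t=1-\gamma .\tag{2.4}
$$

Weak coupling will mean $e\to0$ at fixed $\gamma$, so that $\tau\sim1/e$.

## III. THE FREE ENERGY IN A UNIFORM MAGNETIC FIELD

A uniform field $F_{12}$ is described by $X^i=\sqrt J\,x^i$ with constant $J>0$. It solves the field equations for every $J$. Introduce

$$
x'^i=\frac{x^i}{\sqrt J},\qquad\theta'=\frac\theta J,\qquad e'^2=\frac{e^2}J .\tag{3.1}
$$

Then $[x'^1,x'^2]=i\theta'$, the background is $Y^i=x'^i/\theta'$, and $\theta'/e'^2=\theta/e^2$. By Eq. (2.2), the fluctuations about this background have the same action as those about the zero field state of the primed theory [6].

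The volumes are related by $\int d^2x'=J^{-1}\int d^2x$. Adding the classical energy, the free energy per unit of the original volume is

$$
f(J)=\frac{(J-1)^2}{2e^2\theta^2}+\frac1J\,\tilde\Omega\Big(T,\frac{e^2}J,\frac\theta J\Big).\tag{3.2}
$$

This holds graph by graph. The map changes neither $T$ nor the energies of the particles, so it also holds for the thermal parts separately.

In a slowly varying field, the term of $f$ linear in $J-1$ is a total derivative. The quadratic term is $\frac12\kappa F_{12}^2$, with $\kappa=e^2\theta^2f''(1)$. The noncommutative magnetic mode of Ref. [1] thus has the static inverse propagator $\kappa k_\perp^2$ at small momentum $k_\perp$ in the plane. Differentiating Eq. (3.2) gives the all-order identity

$$
\kappa=1+e^2\theta^2(\mathcal D+1)(\mathcal D+2)\,\tilde\Omega,\qquad
\mathcal D=e^2\frac\partial{\partial e^2}+\theta\frac\partial{\partial\theta}.\tag{3.3}
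$$

As a check, the free gas gives $\kappa=1-\gamma$, which vanishes at $e\tau=1/\sqrt{2a}$. This is Eq. (1.1) for NCQED and the value $\sqrt3/\pi$ of Ref. [3] for $\mathcal N=4$. With one adjoint Dirac fermion, $a=11\pi^2/180$, and we recover the value $(3/\pi)\sqrt{10/11}$ of Ref. [4]. All three known thresholds therefore follow from the Stefan–Boltzmann law.

## IV. HIGHER ORDER CONTRIBUTIONS TO THE CRITICAL TEMPERATURE

Since $e^2\theta^2T^4$ is of order one, we need $\tilde\Omega$ through order $e^3$. The two-loop term is [1, 9, 10]

$$
\tilde\Omega^{(2)}=e^2\nu^2\int\frac{d^3p}{(2\pi)^3}\frac{d^3p'}{(2\pi)^3}\,\frac{\bar n(p)\,\bar n(p')}{p\,p'}\,\sin^2\frac{\theta(p_1p'_2-p_2p'_1)}2 .\tag{4.1}
$$

Here $\bar n$ is the Bose distribution in NCQED, and the sum of the Bose and Fermi distributions for $\mathcal N=4$. Writing $\sin^2=(1-\cos)/2$, the first term gives $be^2T^4$. The second is

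$$
-\frac{e^2\nu^2}{4\pi}\int_0^\infty dp_\perp\,p_\perp H_1(p_\perp)H_2(\theta p_\perp),
$$

where

$$
H_1=\int\frac{dp_z}{2\pi}\frac{\bar n(p)}p,\qquad H_2(r)=\frac1{2\pi^2r}\int_0^\infty dp\;\bar n(p)\sin pr .
$$

For $p_\perp\ll T$ we have $H_1=T/(2p_\perp)+O(\log(T/p_\perp))$, and $H_1$ falls exponentially beyond $T$. The function $H_2$ is $O(T^2)$ everywhere and equals $T/(4\pi r)+O(r^{-2})$ for $rT\gg1$. The integral is thus logarithmic for $1/(\theta T)\ll p_\perp\ll T$. In agreement with Refs. [1, 10],

$$
\tilde\Omega^{(2)}=e^2T^4\Big[b-\frac{\nu^2}{32\pi^2}\frac{\log\tau}\tau+O(\tau^{-1})\Big].\tag{4.2}
$$

We turn to the ring diagrams. With $q=\theta Tk_\perp$, the known self-energies [1, 3] give the magnetic mode the inverse propagator

$$
k_z^2+k_\perp^2\big[1-\gamma\hat U(q)\big],\qquad
\hat U(q)=\frac1{\pi^2a}\sum_{n\ge1}\frac{\nu_n}{(n^2+q^2)^2}=1-cq^2+\dots\tag{4.3}
$$

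We rederive this form in Sec. V. Since $\hat U$ decreases, the longest waves become unstable first. The $k_z$ integral in the ring sum is elementary and leaves

$$
\tilde\Omega^{\rm ring}_{\rm nc}=\frac{T^4}{4\pi\tau^3}\int_0^\infty dq\,q^2\Big[\sqrt{1-\gamma\hat U}-1+\tfrac12\gamma\hat U\Big].\tag{4.4}
$$

The electric and scalar modes are stable [1, 3]. Their rings give $T^4/\tau^3$ times functions which are smooth at $\gamma=1$, so they change $\kappa$ by $O(e^3)$. The magnetic ring is finite at $\gamma=1$, but its second derivative diverges:

$$
\frac{\partial^2\tilde\Omega^{\rm ring}_{\rm nc}}{\partial\gamma^2}
=-\frac{T^4}{16\pi\tau^3}\int_0^\infty\frac{dq\,q^2\,\hat U^2}{(1-\gamma\hat U)^{3/2}}
=-\frac{T^4}{32\pi c^{3/2}\tau^3}\Big[\log\frac1t+O(1)\Big].\tag{4.5}
$$

Using $\mathcal D\gamma=3\gamma$, its contribution to $\kappa$ is $-g\log(1/t)+O(e^3)$, where

$$
g=\frac{9e^2}{32\pi c^{3/2}\tau}=O(e^3).\tag{4.6}
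$$

The remaining graphs are estimated by power counting, up to logarithms, at three momentum scales.

- At momenta of order $T$, they begin at $e^4T^4$.
- For static modes with $k\sim\theta^{-1/2}$, the term $e^2T^4/\tau$ is corrected by a factor $e^2T\sqrt\theta\sim e^{3/2}$ per loop and $e^2\tau\sim e$ per thermal mass insertion.
- For static modes with $k\sim1/(\theta T)$, each loop beyond the rings costs $e^2/\tau\sim g$, as Eq. (5.3) below makes explicit.

Only the last class is enhanced near the threshold. There $q\sim\sqrt\kappa$ and $\theta Tk_z\sim\kappa$, and the propagator of $F_{12}$ is of order $1/\kappa$. An extra loop brings a measure $\kappa^2$ and at most three propagators, so the expansion parameter is $g/\kappa$. The propagators must carry the corrected stiffness, which replaces $t$ by $\kappa$ in the logarithm.

We now insert Eqs. (4.2) and (4.5) in Eq. (3.3) and use $\mathcal D(e^2/\tau)=0$. This gives

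$$
\kappa+g\log\frac1\kappa=1-\gamma+6b\,e^4\tau^2-\frac{\nu^2}{16\pi^2}e^4\tau\log\tau+O(e^3)+O(g^2/\kappa).\tag{4.7}
$$

The left side has its minimum at $\kappa=g$, where the expansion also ceases to hold. The uniform branch therefore ends when $\kappa$ is of order $e^3$. Any choice of the coefficient gives $\log(1/\kappa)=3\log(1/e)+O(1)$, while $\log\tau=\log(1/e)+O(1)$. Solving for the temperature,

$$
e\theta T_c^2=\frac1{\sqrt{2a}}\Big[1+\frac{3b}{2a}e^2-\Big(\frac{\nu^2}{32\pi^2\sqrt{2a}}+\frac{27\sqrt{2a}}{64\pi c^{3/2}}\Big)e^3\log\frac1e+O(e^3)\Big].\tag{4.8}
$$

For NCQED, Eq. (1.1) is replaced by

$$
\boxed{\,e\theta T_c^2=\frac{3\sqrt{10}}{2\pi}\Big[1+\frac{15e^2}{16\pi^2}-\frac{480\sqrt{10}+189\sqrt{210}}{2560\pi^3}\,e^3\log\frac1e+O(e^3)\Big]}\tag{4.9}
$$

and in the $\mathcal N=4$ theory

$$
\boxed{\,e\theta T_c^2=\frac{\sqrt3}\pi\Big[1+\frac{9e^2}{2\pi^2}-\frac{128\sqrt3+45\sqrt{15}}{64\pi^3}\,e^3\log\frac1e+O(e^3)\Big].}\tag{4.10}
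$$

## V. THE FREE ENERGY OF INHOMOGENEOUS FIELDS

At lowest order, Eq. (3.2) reads $2e^2\theta^2f=(J-1)^2-\gamma/J$. This decreases without bound as $J\to0$, however small $\gamma$ is. To see whether the plasma can exploit this, we need large inhomogeneous fields.

Consider a static background in the gauge $A_3=0$, with $X-x$ of order $\theta T$ and varying over distances $\theta T$. The Moyal product is then an expansion in $\theta/(\theta T)^2=1/\tau$. At leading order $X(x,z)$ is an ordinary map of the plane, with Jacobian $J$. We take it to be one-to-one. Its classical energy is

$$
\Omega_{\rm cl}=\frac1{2e^2\theta^2}\int d^2x\,dz\,\big[(\partial_zX)^2+(J-1)^2\big].\tag{5.1}
$$

In the background Feynman gauge, each fluctuating field has the kinetic operator $-\partial_4^2-\partial_z^2+\theta^{-2}[X^i,[X^i,\cdot\,]]$, apart from spin couplings. The commutator is a difference of left and right multiplications. Its Weyl symbol is $X(x,z)-X(x',z)$, a function on two copies of the plane, with density of states $d^2x\,d^2x'/(2\pi\theta)^2$. Each pair of points therefore carries a gas in one space dimension, of mass

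$$
m=|X(x,z)-X(x',z)|/\theta .
$$

The spin and derivative corrections are governed by $e|F(x)-F(x')|/m^2\lesssim1/(\theta Tm)$. This is of order $1/\tau$ for the dominant masses $m\sim T$. It reaches one only in the region of the ring diagrams, which contributes $O(T^4/\tau^3)$. Higher loops carry extra powers of $e^2$. The leading thermal term is thus the sum of the ideal gas free energies,

$$
\Omega_1=-\int dz\int\frac{d^2x\,d^2x'}{(2\pi\theta)^2}\;\frac{mT}\pi\sum_{n\ge1}\frac{\nu_n}nK_1\Big(\frac{nm}T\Big).\tag{5.2}
$$

A background $A_4$ multiplies each term of the sum by a cosine, and a scalar background increases $m$. In both models $\nu_n\ge0$, and $rK_1(r)$ is positive and decreasing. Such backgrounds can therefore only raise $\Omega_1$, and they add non-negative terms to $\Omega_{\rm cl}$. We may omit them when we look for the lowest barrier.

From now on lengths are measured in units of $\theta T$, and $y$ denotes $X$ in these units. Introduce the gauge invariant density $\rho=1/J\equiv1+\eta$ and the current $\mathbf j=\rho\,\partial_zy$, as functions of $(y,z)$. They obey $\partial_z\eta+\nabla\cdot\mathbf j=0$, where $\nabla$ acts in the plane. For a localized disturbance $\int d^2y\,\eta=0$, and the excess free energy is

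$$
\frac{\Delta\Omega}T=\frac\tau{2e^2}\,\mathcal E,\qquad
\mathcal E=\int d^2y\,dz\Big[\frac{\mathbf j^2+\eta^2}\rho-\gamma\,\eta\,(U*\eta)\Big].\tag{5.3}
$$

The convolution is taken in the plane, with the kernel

$$
U(y)=\frac1{4\pi^3a}\sum_{n\ge1}\frac{\nu_n}n\,|y|K_1(n|y|),\qquad\int d^2y\;U=1.\tag{5.4}
$$

There are two checks on this functional. First, the Fourier transform of $|y|K_1(n|y|)$ is $4\pi n/(n^2+q^2)^2$. The quadratic part of $\mathcal E$ therefore has the kernel $q_z^2/q^2+1-\gamma\hat U(q)$, which reproduces Eq. (4.3).

Second, the cubic term $-\eta^3$ generates a one-loop self-energy. Its singular part is

$$
\delta\kappa=-\frac{9e^2}{2\tau}\int_{q<1}\frac{d^2q\,dq_z}{(2\pi)^3}\frac{q^4}{(q_z^2+tq^2+cq^4)^2}\simeq-g\log\frac1t .
$$

This direct calculation agrees with the result obtained from the identity (3.3).

## VI. NON-PERTURBATIVE CONTRIBUTIONS

We first ask whether the instability can end in a modulated state. By Eq. (4.3) the lowest modes have $k_z=0$, so the candidates are stripes and lattices in the plane.

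Let $\rho(y)>0$ be smooth, periodic, non-constant and stationary at fixed mean density. Then $\rho^{-2}+2\gamma\,U*\rho$ is constant, and the second variation is

$$
\mathcal Q[\delta]=\int d^2y\,\Big[\frac{\delta^2}{\rho^3}-\gamma\,\delta\,(U*\delta)\Big].\tag{6.1}
$$

Differentiating the stationarity condition shows that $\delta_0=\partial_i\rho$ has $\mathcal Q=0$ per cell. We choose $i$ so that $\delta_0\not\equiv0$. This function takes both signs and $U$ is strictly positive, so $\mathcal Q[|\delta_0|]<0$ per cell.

Now multiply $|\delta_0|$ by an envelope extending over many cells, and subtract a distant lattice translate to restore zero mean. The form $\mathcal Q$ stays negative. Switching this perturbation on and off over a length $L$ in $z$ gains an amount of order $L$, while the $\mathbf j^2$ term costs $O(1/L)$. Hence *every such striped or crystalline state is unstable, for every $\gamma$*.

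We next consider the uniform state for $\gamma<1$. In Appendix A we compress a region of radius $R$ into a filament of unit width, and find

$$
\mathcal E\le CR^3-C'\gamma R^5\tag{6.2}
$$

for large $R$, with positive constants. Thus $\mathcal E$ is unbounded below for every $\gamma>0$, and the uniform state is not the equilibrium state on either side of $T_c$.

Its lifetime is set by the barrier

$$
B(\gamma)=\inf_{\rm paths}\ \max\ \mathcal E .\tag{6.3}
$$

The paths are smooth families of compactly supported $(\eta,\mathbf j)$, with $\rho>0$ and obeying the continuity equation. They start at zero and end at a configuration with $\mathcal E<0$. We prove in Appendix A that

$$
C_-\,\frac{1-\gamma}{\gamma^{3/2}}\le B(\gamma)\le C_+\,\frac{1-\gamma}{\gamma^{3/2}}\qquad\text{for all }0<\gamma<1,\tag{6.4}
$$

where $C_\pm>0$ depend only on the kernel $U$.

In the theory of thermal activation [11], the decay rate $\Gamma$ per unit volume and the imaginary part of the free energy are both proportional to the Boltzmann factor of the barrier. Using $\tau=\sqrt{\gamma/2a}\,/e$, we obtain at leading order in the coupling

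$$
\boxed{\;\Gamma,\ |{\rm Im}\,\tilde\Omega|\ \propto\ \exp\Big[-\frac{\mathcal C(\gamma)}{e^3}\Big(\frac{T_0^4}{T^4}-1\Big)\Big],\qquad \frac{C_-}{\sqrt{8a}}\le\mathcal C(\gamma)\le\frac{C_+}{\sqrt{8a}}.\;}\tag{6.5}
$$

The free energy is therefore complex also below the threshold, by an amount invisible to the ring diagrams.

Near the threshold the coefficient can be made more explicit. Set

$$
\eta=t\,\psi(\xi,\zeta),\qquad y=\sqrt{c/t}\;\xi,\qquad z=\sqrt c\;\zeta/t .
$$

To leading order in $t$, Eq. (5.3) becomes

$$
\mathcal E=c^{3/2}t\,\Big(Q[\psi]-\int\psi^3\Big),\qquad
Q=\int\frac{d^2q\,dq_z}{(2\pi)^3}\Big(\frac{q_z^2}{q^2}+1+q^2\Big)|\hat\psi|^2 .\tag{6.6}
$$

The critical droplet is a needle along $z$, with width of order $\theta T/\sqrt t$ and length of order $\theta T/t$.

The functional in parentheses contains no parameters, so its barrier $B_0$ is the same in both models. Appendix B shows that $35.3<B_0<54.9$. With the corrected stiffness in place of $t$, the barrier for $g\ll\kappa\ll1$ is

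$$
\frac{\Delta\Omega_*}T\simeq\frac{9B_0}{64\pi}\,\frac\kappa g,\qquad 1.58<\frac{9B_0}{64\pi}<2.46 .\tag{6.7}
$$

The barrier falls to the order of $T$ when $\kappa\sim g$, which is where the solution of Eq. (4.7) ends. The limit of metastability is thus a crossover of relative width $e^3$. Equations (4.9) and (4.10) contain all the terms which are larger than this width.

## VII. DISCUSSION

We have extended the result of Ref. [1] in two directions. The critical temperature has been computed through relative order $e^3\log e$, and it has been identified as the end of a metastable branch.

Of the two outcomes proposed in Ref. [3], the analysis excludes stripes and supports nucleation. In the brane language, $\rho$ is the density of dissolved D-strings. Barbón and Rabinovici found that ejecting a single string is not favorable at weak coupling [12]. The process found here is collective. The droplet involves of order $\tau\sim1/e$ strings, and the gain in free energy is quadratic in their number.

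The identity (3.3) is not restricted to weak coupling. For gauge group U($N$), the classical term in Eq. (3.2) is multiplied by $N$. In the planar $\mathcal N=4$ theory, $\tilde\Omega=-\frac{\pi^2}6N^2T^4\sigma(\lambda)$ is independent of $\theta$, where $\lambda=2e^2N$. The stiffness then vanishes at

$$
\lambda\,\theta^2T^4=\frac{12}{\pi^2\,(\lambda^2\sigma)''}.\tag{7.1}
$$

The right side is $6/\pi^2$ at weak coupling. It is $8/\pi^2$ at strong coupling, where $\sigma\to3/4$ [13].

This limit gives an independent test. In the notation of Friess and Gubser [5], with $\vartheta$ the charge angle, the near-extremal D3–D1 system has free energy $-r_0^4$ and classical stiffness $Q_3^2/Q_1\simeq4r_0^4\sinh^2\alpha\cos^2\vartheta$, up to a common factor. For constant $\sigma$, our criterion requires the stiffness plus twice the free energy to vanish. This gives $2\sinh^2\alpha\cos^2\vartheta=1$, which is their stability boundary.

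Equations (4.8) and (5.3) are weak coupling results, with errors estimated by diagrammatic power counting. The bounds (6.4) are proved for the functional (5.3). We have not computed the prefactor of the decay rate or the final state of the collapse. By Eq. (3.1), the effective coupling in a broad region of density $\rho$ is $e^2\rho$, so the collapse eventually leaves the perturbative regime.

## APPENDIX A: BOUNDS ON THE BARRIER

Here $C$ and $C'$ denote positive constants which are independent of $\gamma$ and may change from line to line.

The kernel $U$ is positive, radially decreasing and exponentially decaying. Its gradient is bounded, because $(rK_1)'=-rK_0$ and $\sum_nrK_0(nr)\le\pi/2$. Its transform satisfies $0<\hat U\le1$ and, for some $c_0>0$,

$$
c_0\,q^2\hat U\le1-\hat U\le c\,q^2.\tag{A1}
$$

The upper bound follows from convexity in $q^2$. The lower one holds because $(1-\hat U)/(q^2\hat U)$ is positive and continuous, tends to $c$ at zero, and grows at infinity.

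We write $\phi=U*\eta$ and define the following integrals over the plane at fixed $z$:

$$
D=\int\frac{\mathbf j^2}\rho,\qquad u=\int\frac{\eta^2}\rho,\qquad w=\int\eta\phi,\qquad P=\int\phi^2,\qquad G=\int(\nabla\phi)^2 .
$$

Then $0\le P\le w$ and $\mathcal E=\mathcal E_{\rm cl}-\gamma\int w\,dz$, where $\mathcal E_{\rm cl}=\int(D+u)\,dz$.

### 1. The cost of a density fluctuation

For a test function $\chi(y,z)$, the continuity equation gives

$$
\frac d{dz}\int d^2y\,\chi\eta=\int d^2y\,(\eta\,\partial_z\chi+\mathbf j\cdot\nabla\chi).
$$

Let $\varepsilon=(\eta^2+\mathbf j^2)/\rho$. Since $\sqrt\rho\le1+\sqrt\varepsilon$, we have $\sqrt{\eta^2+\mathbf j^2}\le\sqrt\varepsilon+\varepsilon$. Integrating in $z$ up to $z_0$,

$$
\Big|\int d^2y\,\chi\eta\Big|_{z_0}\le\|\partial\chi\|_2\sqrt{\mathcal E_{\rm cl}}+\|\partial\chi\|_\infty\,\mathcal E_{\rm cl},
$$

where $\partial$ is the three-dimensional gradient. Choose $\chi=U(r/R)$, with $r$ the three-dimensional distance from $(y_0,z_0)$. Then

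$$
\Big|\int d^2y\;U\Big(\frac{y-y_0}R\Big)\eta(y,z_0)\Big|\le C\Big(\sqrt{R\,\mathcal E_{\rm cl}}+\frac{\mathcal E_{\rm cl}}R\Big).\tag{A2}
$$

### 2. Lower bound for $\gamma\le1/2$

For any two points of the plane, $2\eta\eta'\le\eta^2\rho'/\rho+\eta'^2\rho/\rho'$. Multiplying by $U(y-y')$ and integrating gives

$$
w\le\int d^2y\;\frac{\eta^2}\rho\,(U*\rho).
$$

Hence $\mathcal E\ge\mathcal E_{\rm cl}/4\geq0$ as long as $\max U*\rho\le3/(4\gamma)$. Every path must therefore pass through a configuration where this maximum equals $3/(4\gamma)$, at some point $(y_0,z_0)$.

Take $R^2=1/(2\gamma)\ge1$. Since $U(y/R)\ge U(y)$, the integral in Eq. (A2) is at least $3/(4\gamma)-R^2=R^2/2$. This forces $\mathcal E_{\rm cl}\ge CR^3$, and so $B\ge C\gamma^{-3/2}$.

### 3. Lower bound for $1/2\le\gamma<1$

For $|\phi|\le1/4$ we have, pointwise,

$$
\frac{\eta^2}\rho-2\phi\eta=(1-2\phi)\rho+\frac1\rho-2+2\phi\ge-\big(1-\sqrt{1-2\phi}\big)^2\ge-\phi^2-2|\phi|^3 .
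$$

Equation (A1) gives $w-P\ge c_0G$. The Gagliardo–Nirenberg inequality in the plane states that $\int|\phi|^3\le C_1P\sqrt G$. Therefore

$$
u-\gamma w\ge tw+c_0G-2C_1P\sqrt G\ge tw+\frac{c_0}2G-\frac{2C_1^2}{c_0}P^2 .
$$

Let $P_*=c_0t/(4C_1^2)$. As long as $|\phi|\le1/4$ and $P\le P_*$ everywhere,

$$
u-\gamma w\ge\tfrac12(tw+c_0G),\tag{A3}
$$

and in particular $\mathcal E\ge0$. Every path thus has a first configuration at which one of the two conditions is saturated.

Suppose that $P(z_0)=P_*$. We have $dP/dz=2\int\mathbf j\cdot(U*\nabla\phi)$. Jensen's inequality and $U*\rho\le5/4$ give $\int\rho\,|U*\nabla\phi|^2\le5G/4$. Hence $|dP/dz|\le\sqrt{5DG}$, and

$$
\mathcal E\ge\int dz\,\Big(D+\frac{c_0}2G\Big)\ge\sqrt{\frac{2c_0}5}\int dz\,\Big|\frac{dP}{dz}\Big|\ge2\sqrt{\frac{2c_0}5}\,P_*=Ct .
$$

Suppose instead that $|\phi|=1/4$ somewhere. Equation (A2) with $R=1$ gives $\mathcal E_{\rm cl}\ge C$. Equation (A3) gives $u\le(3/t)(u-\gamma w)$, so $\mathcal E\ge t\,\mathcal E_{\rm cl}/3\ge Ct$.

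Together with the previous subsection, this proves the lower bound in Eq. (6.4).

### 4. Upper bounds

Let $h$ be smooth and non-increasing, equal to one on $[0,1]$ and to zero beyond 2. Consider the one-to-one maps

$$
y=x\,\big[1-s\,h(|x|/R)\,h(|z|/R)\big],\qquad0\le s\le1-1/R .
$$

Their first derivatives are bounded uniformly in $s$ and $R$. By Eq. (5.1), $\mathcal E\le\mathcal E_{\rm cl}\le CR^3$ along the whole path.

At the end of the path, and for $|z|\le R$, the disc of radius $R$ is mapped onto the unit disc. Hence $\phi(0,z)\ge\pi U(1)R^2-1$. The Schwarz inequality in momentum space gives $\phi(0,z)^2\le U(0)\,w(z)$, which proves Eq. (6.2). Taking $R$ to be a large multiple of $\gamma^{-1/2}$ makes the final value of $\mathcal E$ negative. Thus $B\le C\gamma^{-3/2}$.

It remains to treat small $t$. Fix a compactly supported planar vector field $\mathbf v(y,z)$ such that $\psi=\nabla\cdot\mathbf v$ has $\int\psi^3>0$, and take

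$$
\eta=s\,t\,\psi(\sqrt t\,y,tz),\qquad\mathbf j=-s\,t^{3/2}(\partial_z\mathbf v)(\sqrt t\,y,tz).
$$

Expanding $1/\rho$ and using $1-\gamma\hat U\le t+cq^2$, we find

$$
\mathcal E\le t\Big(Cs^2-s^3\int\psi^3\Big)+O(t^2),
$$

uniformly for bounded $s$. This is negative at a fixed value of $s$ when $t$ is small, so $B\le Ct$. The two paths together give the upper bound in Eq. (6.4).

## APPENDIX B: THE CONSTANT $B_0$

Along a ray $s\psi$ with $\int\psi^3>0$, the functional $Q-\int\psi^3$ has the maximum $4Q^3/[27(\int\psi^3)^2]$. Conversely, let $M$ be the best constant in $\int\psi^3\le MQ^{3/2}$. Any path to negative values must cross the maximum of $Q-MQ^{3/2}$, which is $4/(27M^2)$. Thus

$$
B_0=\inf_\psi\frac{4\,Q[\psi]^3}{27\,(\int\psi^3)^2}.\tag{B1}
$$

The sharp Hausdorff–Young inequality [14] in three dimensions, with momentum measure $d^3q/(2\pi)^3$, reads $\|\psi\|_3^6\le\frac{27}{64}\|\hat\psi\|_{3/2}^6$. Hölder's inequality gives

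$$
\|\hat\psi\|_{3/2}^6\le Q^3\int\frac{d^2q\,dq_z}{(2\pi)^3}\frac{q^6}{(q_z^2+q^2+q^4)^3}
=\frac{3Q^3}{32\pi}\int_0^\infty\frac{q^2\,dq}{(1+q^2)^{5/2}}=\frac{Q^3}{32\pi}.
$$

Therefore $B_0\ge8192\pi/729>35.3$.

For the upper bound, take $\psi=-\nabla^2(1+\xi^2+\zeta^2)^{-1/2}$, with the Laplacian acting in the plane. The three terms of $Q$, in the order of Eq. (6.6), and the cubic integral are

$$
Q_1=\frac{3\pi^2}{32},\qquad Q_2=\frac{3\pi^2}8,\qquad Q_3=\frac{45\pi^2}{32},\qquad\int\psi^3=\frac{1024\pi}{1001}.
$$

They follow from

$$
\int d^2\xi\,d\zeta\;\frac{|\xi|^{2k}}{(1+\xi^2+\zeta^2)^p}=\pi^{3/2}\,k!\,\frac{\Gamma(p-k-\frac32)}{\Gamma(p)}.
$$

Now stretch the plane by $\ell$ and the axis by $L$. Then $Q$ becomes $Q_1\ell^4/L+Q_2\ell^2L+Q_3L$, and the cubic integral is multiplied by $\ell^2L$. The quotient (B1) is smallest when the three terms of $Q$ are in the ratio $1:2:3$. This gives

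$$
B_0\le\frac{16\sqrt3}9\,\frac{Q_1^{1/2}Q_2\,Q_3^{3/2}}{(\int\psi^3)^2}=\frac{135\sqrt5\,\pi^4}{512}\Big(\frac{1001}{1024}\Big)^2<54.9 .
$$
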